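\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\title{Rings are $\chi$-bounded: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Asensio, Garc\'ia-Marco and Knauer
that zero-divisor graphs of arbitrary rings are $\chi$-bounded. It uses only
the ring axioms and elementary counting, and needs neither Ramsey's theorem
nor any structure theory. It also lowers the binding function from a tower of
height $O(k)$ to $2^{O(k^3\log k)}$, where $k$ is the clique number.
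\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

All \emph{rings} in this note are associative. They may be infinite or
noncommutative, and they need not have an identity.

The vertices of the \emph{zero-divisor graph} $\Gamma(R)$ of a ring $R$ are
the nonzero $x\in R$ for which some nonzero $y\in R$ satisfies
\[
 xy=0\quad\text{or}\quad yx=0,
\]
and the same condition defines adjacency of two distinct vertices $x,y$. As
usual, $\chi$ denotes the chromatic number and $\omega$ the clique number.

For commutative unital rings, Beck~\cite{Beck88} showed that
$\chi(\Gamma(R))$ is finite whenever $\omega(\Gamma(R))$ is, and he
conjectured that the two numbers coincide.\footnote{Beck's graph has all of
$R$ as its vertex set. If $\Gamma(R)$ is nonempty, this adds one to both
parameters.} A counterexample was found by Anderson and Naseer~\cite{AN93}.
Recently, Asensio, Garc\'ia-Marco and Knauer~\cite{AGK26} proved that a weaker
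form of the conjecture holds in every ring.

\begin{thm}[\cite{AGK26}]\label{thm:main}
For every $k\in\mathbb N$ there is $f(k)\in\mathbb N$ such that all rings $R$
with $\omega(\Gamma(R))=k$ satisfy $\chi(\Gamma(R))\le f(k)$.
\end{thm}

The only earlier proof we know is the one in~\cite{AGK26}. It bounds the size
of the prime radical by means of Bell's theorem on nil rings and an iterated
Ramsey argument. It then decomposes the quotient using the classification of
semiprime rings whose zero subrings are finite; see~\cite{Bell01} for both
ring-theoretic results. Finally, it estimates the matrix summands and colors
the reduced summand through a subdirect representation~\cite{Klein80} and a
theorem on semilattices~\cite{NWD07}.

In Section~\ref{sec:bound} we prove Theorem~\ref{thm:main} without any of these
tools. Call $x$ small if the size of $Rx$ is at most a threshold depending
only on $k$. We take a longest sequence $a_1,\dots,a_m$ of elements that are
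not small and satisfy $|a_iRa_j|\le k+1$ for $i<j$, and we color $x$ by an
index $i$ for which $xa_i$ is not small. Two adjacent vertices of color $i$
would allow us to split $a_i$ in two, and a count shows that only boundedly
many vertices stay uncolored.

The proof relies on no outside result, but several of its ideas have
precedents. Coloring an element by a member of a maximum clique that does not
annihilate it is the classical approach to reduced commutative rings and to
semilattices, cf.~\cite{Beck88,NWD07}. Lemma~\ref{lem:small} is a quantitative,
noncommutative form of Beck's lemma that infinitely many elements $x$ with $Rx$
finite force an infinite clique~\cite{Beck88}. Its device of passing to
differences also drives the Ramsey lemma of~\cite{AGK26}. The fact that $xy=0$
makes $yRx$ a zero subring is standard. What we add is the replacement of
cliques by the sequences above, which makes the classical coloring work
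directly in an arbitrary ring.

The argument also gives a better binding function. The bounds obtained
in~\cite{AGK26} are $k^{\Omega(\log k)}$ from below and a tower of $2$'s of
height $O(k)$ from above. We get $2^{O(k^3\log k)}$, see
Corollary~\ref{cor:bound}. The true order of growth is asked for
in~\cite{AGK26}, and we single out one case of that question.

\begin{ques}
Does Theorem~\ref{thm:main} hold with $f(k)=k^{O(\log k)}$?
\end{ques}

\section{An exponential bound for rings}\label{sec:bound}

This section contains the whole proof. Theorem~\ref{thm:main} is trivial for
$k=0$, so we fix a ring $R$ with
\[
 1\le k=\omega(\Gamma(R))<\infty
 \qquad\text{and put}\qquad n=k+1.
\]
For $x,y\in R$ we write $Rx=\{rx:r\in R\}$ and $yRx=\{yrx:r\in R\}$. Both are
additive subgroups of $R$.

A set $C\subseteq R$ is \emph{annihilating} if $xy=0$ or $yx=0$ for all
distinct $x,y\in C$. Any two distinct nonzero elements of such a set are
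adjacent in $\Gamma(R)$, so an annihilating set has at most $n$ elements. If
$xy=0$, then $yRx$ is annihilating, because $(yrx)(ysx)=yr(xy)sx=0$ for all
$r,s\in R$. This gives:

\begin{obs}\label{obs:reverse}
If $xy=0$, then $|yRx|\le n$.
\end{obs}

Call $x\in R$ \emph{small} if $|Rx|\le n^n$, and let $S$ be the set of small
elements. Note that $0\in S$.

\begin{lem}\label{lem:small}
We have $|S|\le n^{2n^2}$.
\end{lem}

\begin{proof}
Let $D$ be a largest annihilating subset of $S-S=\{u-v:u,v\in S\}$. Then $D$
consists of $0$ and at most $k$ further elements. If $d=u-v$ with $u,v\in S$,
then $Rd\subseteq Ru-Rv$, and so $|Rd|\le n^{2n}$. Hence the map
\[
 S\to\prod_{d\in D}Rd,\qquad x\mapsto(xd)_{d\in D},
\]
takes at most $n^{2nk}$ values. If $x,y\in S$ have the same image, then
$(x-y)d=0$ for all $d\in D$, and the maximality of $D$ gives $x-y\in D$. Thus
every value is taken at most $n$ times, and $|S|\le n^{2nk+1}\le n^{2n^2}$.
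\end{proof}

A \emph{chain} is a sequence $a_1,\dots,a_m$ of elements of $R\setminus S$
such that
\[
 |a_iRa_j|\le n\qquad\text{whenever }i<j.
\]
Its terms are not required to be distinct, and the empty sequence is a chain.

\begin{lem}\label{lem:chain}
Every chain has at most $k$ terms.
\end{lem}

\begin{proof}
Otherwise there is a chain $a_1,\dots,a_n$. For each $j\le n$, the additive map
\[
 Ra_j\to\prod_{i<j}a_iRa_j,\qquad z\mapsto(a_iz)_{i<j},
\]
takes at most $n^{n-1}$ values. Since $|Ra_j|>n^n$, its kernel $L_j$ has more
than $n$ elements. We can therefore choose, one after another, distinct nonzero
elements $z_1\in L_1,\dots,z_n\in L_n$. For $i<j$ we have $z_i\in Ra_i$ and
$a_iz_j=0$, so $z_iz_j=0$. Thus $\{0,z_1,\dots,z_n\}$ is an annihilating set
with $n+1$ elements, which is impossible.
\end{proof}

We now read off the coloring from a longest chain.

\begin{mainthm}
For every $k\in\mathbb N$ there is $f(k)\in\mathbb N$ such that all rings $R$
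with $\omega(\Gamma(R))=k$ satisfy $\chi(\Gamma(R))\le f(k)$.
\end{mainthm}

\begin{proof}
By Lemma~\ref{lem:chain} there is a longest chain $a_1,\dots,a_m$, and
$0\le m\le k$. The ring $R$ is the union of the sets
\[
 V_i=\{x\in R:xa_i\notin S\}\quad(1\le i\le m)
 \qquad\text{and}\qquad
 W=\{x\in R:xa_i\in S\text{ for all }i\}.
\]

First, no $V_i$ contains an edge. Indeed, suppose that $x,y\in V_i$ and $xy=0$,
and consider the sequence
\[
 a_1,\dots,a_{i-1},\ ya_i,\ xa_i,\ a_{i+1},\dots,a_m.
\]
None of its terms is small. For $z\in\{x,y\}$, every $h<i$ and every $j>i$, we
have
\[
 a_hR(za_i)\subseteq a_hRa_i,\qquad
 (za_i)Ra_j=z(a_iRa_j),\qquad
 (ya_i)R(xa_i)\subseteq(yRx)a_i.
\]
Each right-hand side has at most $n$ elements: the first two because
$a_1,\dots,a_m$ is a chain, and the third by Observation~\ref{obs:reverse}. So
the new sequence is a longer chain, a contradiction.

Second, we bound $|W|$. The set $W$ is the preimage of
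$S\times\dots\times S$ under the additive map
\[
 \varphi(x)=(xa_1,\dots,xa_m).
\]
If $\varphi(b)=0$, then Observation~\ref{obs:reverse} gives $|a_iRb|\le n$ for
all $i$. Hence $b\in S$, since otherwise $a_1,\dots,a_m,b$ would be a longer
chain. Thus $\ker\varphi\subseteq S$, and Lemma~\ref{lem:small} yields
\[
 |W|\le|S|^m\,|\ker\varphi|\le|S|^{m+1}\le n^{2n^3}.
\]
(This includes the case $m=0$, in which $W=\ker\varphi=R$.)

Give each vertex outside $W$ the least color $i$ for which it lies in $V_i$,
and give each vertex in $W$ a new color of its own. This coloring is proper, so
\[
 \chi(\Gamma(R))\le m+|W|\le k+(k+1)^{2(k+1)^3}.\qedhere
\]
\end{proof}

At most $k$ colors were used outside $W$. So the number of colors predicted by
Beck suffices for all but boundedly many vertices.

\begin{cor}\label{cor:bound}
If $R$ is a ring with $\omega(\Gamma(R))=k<\infty$, then $\Gamma(R)$ can be
made $k$-colorable by deleting at most $(k+1)^{2(k+1)^3}$ vertices. In
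particular, Theorem~\ref{thm:main} holds with $f(k)=2^{O(k^3\log k)}$.
\end{cor}

\subsection*{Statement on the use of AI}
The proof and the text of this note were produced by an AI system.

\end{document}
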